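# Monotone symplectic six-manifolds with a semifree circle action are Fano: a proof without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho proved that a closed monotone symplectic six-manifold with a semifree Hamiltonian circle action is equivariantly symplectomorphic to a Fano threefold. His proof lists all possible fixed point data and finds a Fano threefold for each entry. We give a short proof that constructs an invariant compatible complex structure on the given manifold, first near each level of the moment map and then globally by patching.

## 1. Introduction

A circle action is *semifree* if it is free outside its fixed set. We prove the main theorem of [Cho].

**Theorem.** *Let $(M,\omega)$ be a closed connected symplectic six-manifold such that $c_1(M)$ is a positive multiple of $[\omega]$. Suppose that $M$ carries an effective semifree Hamiltonian circle action. Then $M$ has an invariant integrable complex structure $J$ compatible with $\omega$.*

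By Kodaira's embedding theorem $(M,J)$ is Fano. So the identity map is an equivariant symplectomorphism onto a Kähler Fano manifold with a holomorphic Hamiltonian circle action. This is Cho's formulation.

**Previous work.** Cho enumerates the possible topological fixed point data, obtaining more than ninety cases, and realizes each on a threefold from the Mori–Mukai list. He then uses symplectic isotopy theorems and a theorem of González [Go] stating that fixed point data determine the manifold. Kessler and Wardenski [KW1] showed that González's theorem is false as stated, and proved a corrected version that suffices for Cho's argument; see also [KW2]. The only complete earlier proof I know of is [Cho] together with [KW1].

**What is new.** The proof below uses no enumeration of fixed point data, no list of Fano threefolds, and no theorem recovering a six-manifold from its fixed point data. It has three steps.

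1. One identity, (4) below, shows that either $M$ is a product or all its four-dimensional reduced spaces are del Pezzo surfaces of degree at least $5$. The same identity controls the fixed surfaces (§4).
2. Invariant Kähler structures with such quotients can be patched across regular levels. Integrability is a linear $\bar\partial$-equation on the quotient (§5).
3. Such structures exist near the critical levels. A single model, $x\otimes y=w$, serves for all non-extremal ones (§6).

The substantial results we quote are (A)–(C) in §2. They concern four-manifolds only, and the earlier proof also relies on them. We do not rederive Cho's tables, which the theorem does not need.

**Ideas taken from elsewhere.** The normalization of the moment map and the use of the isotopy theorem at level zero follow Cho. Gluing along regular levels by means of connected symplectomorphism groups appears in [Go, Mc2, KW1], where it is applied to isomorphisms. The description of a critical level is due to Guillemin and Sternberg [GS]. Lemma 5 is a form of the ansatz of LeBrun [Le] and Pedersen–Poon [PP].

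## 2. Four-dimensional input

A *del Pezzo surface* is a smooth complex projective surface with ample $c_1$. Its *degree* is $c_1^2=10-b_2$. We use the following classical facts [Do, Ch. 8].

- It is $\mathbb P^1\times\mathbb P^1$ or a blow-up of $\mathbb P^2$ at up to eight points in general position, and all these surfaces are del Pezzo. In particular it is simply connected, $h^{0,1}=h^{0,2}=0$, and $\mathrm{Pic}=H^2(\,\cdot\,;\mathbb Z)$.
- Every integral class $E$ with $E^2=-1$ and $c_1\cdot E=1$ is represented by a $(-1)$-curve. In degree at most $7$, these finitely many curves span the effective cone.
- In degree at least $6$ the surface is toric.

We quote three theorems of symplectic topology.

**(A)** A closed symplectic four-manifold with $c_1=[\omega]$ is diffeomorphic to a del Pezzo surface [OO]. Every symplectic form on a manifold diffeomorphic to a del Pezzo surface is Kähler for some del Pezzo complex structure ([LL, Mc1]; see [Sa, Examples 3.4–3.9]).

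**(B)** For any symplectic form on a del Pezzo surface of degree at least $5$, the group of symplectomorphisms acting trivially on homology is connected [Gr, AM, LP, Ev, LLW].

**(C)** Give $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ Kähler forms in the class $c_1$. A connected symplectic surface of degree $3$ or $4$ in the first, or of bidegree $(2,2)$ in the second, is isotopic through symplectic surfaces to a complex curve ([Si, Sh], [ST, Theorems B and C and the remark after Theorem B]).

We also use the elementary fact that an isotopy of closed symplectic surfaces is induced by a Hamiltonian isotopy [ST, Introduction].

**Lemma 1.** *Let $S,S'$ be del Pezzo surfaces of degree at least $5$. Every isometry $H^2(S;\mathbb Z)\to H^2(S';\mathbb Z)$ preserving $c_1$ is induced by a biholomorphism.*

*Proof.* If the lattices are even, both surfaces are $\mathbb P^1\times\mathbb P^1$ and the isometry matches the rulings.

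Otherwise $S$ is the blow-up of $\mathbb P^2$ at $k\le4$ points, no three collinear, with exceptional classes $E_i$. The images of the $E_i$ are classes of disjoint $(-1)$-curves. Contracting these exhibits $S'$ as such a blow-up too. A projective transformation matches the two ordered sets of points. Its lift acts as required on $c_1$ and the $E_i$, which span $H^2(S;\mathbb Q)$. ∎

## 3. The reduced spaces

Let $S^1=\mathbb R/\mathbb Z$ act with generating vector field $\xi$ and moment map $H$, so that $\iota_\xi\omega=-dH$. Scale $\omega$ so that $[\omega]=c_1(M)$. Write $M_t=H^{-1}(t)/S^1$, with reduced form $\omega_t$.

A *slab* is a Hamiltonian $S^1$-manifold whose moment map is a proper map to an open interval $I$. The main example is $H^{-1}(I)\subset M$. A slab is *free* if the action on it is free. An *isomorphism* is an equivariant symplectomorphism preserving the moment map.

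### Fixed components

On the total space of a Hermitian bundle $V$ with a unitary connection, put $\alpha_V=\frac1{2\pi}\operatorname{Im}\langle\nabla v,v\rangle$. For a line bundle, $\alpha_V=|v|^2\theta$, where $\theta$ is the connection form. For the Chern connection of a holomorphic bundle, $d\alpha_V=\frac i{2\pi}\partial\bar\partial|v|^2$.

The normal bundle of a fixed component $F$ splits as $N^+\oplus N^-$, with weights $+1$ and $-1$. The equivariant symplectic neighbourhood theorem gives a chart near $F$ in which
$$\omega=\omega|_F+d\alpha_{N^+}+d\alpha_{N^-},\qquad H=H(F)+|y|^2-|x|^2,\qquad (y,x)\in N^+\oplus N^-. \tag{1}$$
Any Hermitian metrics and unitary connections may be used.

The equivariant extension of $[\omega]$ defined by $H$ and the equivariant first Chern class have the same image in $H^2(M;\mathbb R)$. They therefore differ by an element of $H^2(BS^1;\mathbb R)$, and we add a constant to $H$ to make them equal. Restrict this equality to a fixed point, and to a regular level, where $TM$ is the pull-back of $TM_t$ plus a trivial line bundle. We obtain
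$$H(F)=\operatorname{rk}N^--\operatorname{rk}N^+,\qquad [\omega_t]=c_1(M_t)+t\,e. \tag{2}$$
Here $e=[d\theta]$ is the curvature class of the circle bundle $H^{-1}(t)\to M_t$.

The levels of $H$ are connected and its local extrema are global [At]. By (2), the maximum is a point at level $3$, a surface at level $2$, or a four-manifold at level $1$. The minimum is symmetric. The remaining fixed components are points at levels $\pm1$ and surfaces at level $0$. Let $Z$ be the union of the fixed surfaces at level $0$. It may be empty or disconnected.

### Walls

Call a non-extremal critical value $c$ a *wall*. Reversing the action exchanges $1$ and $-1$, so we need only describe $c\in\{0,1\}$. Let $F$ now be the whole fixed set at level $c$. Then $N^+$ is a line bundle and $N^-$ has rank $r=c+1$. We recall the construction of [GS].

In the chart (1), where $y\ne0$, use the coordinates
$$u=y/|y|,\qquad \zeta=x\otimes u\in\nu:=N^-\otimes N^+,\qquad t=H.$$
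Then $|x|^2=|\zeta|^2$ and $|y|^2=t-c+|\zeta|^2$. If $\theta$ is the connection form of $N^+$, then $\alpha_\nu=\alpha_{N^-}+|x|^2\theta$. Hence
$$\omega=\omega|_F+d\alpha_\nu+d\big((t-c)\theta\big). \tag{3}$$

These coordinates cover only the region $t-c+|\zeta|^2>0$. However, (3) is symplectic on the whole tube $\{|\zeta|<\rho,\ |t-c|<\varepsilon\}$ when $\rho$ is small and $\varepsilon\ll\rho^2$. In the slab $U=H^{-1}(c-\varepsilon,c+\varepsilon)$, replace the part $\{|x|<\rho\}$ of the chart by this tube. The result is a free slab $\hat U$, whose reduced spaces $(\hat M_t,\hat\omega_t)$ form a smooth family. They are related to those of $U$ as follows.

- For $t\ge c$ we have $M_t=\hat M_t$. This makes $M_c$ a smooth symplectic manifold, containing $F=\{\zeta=0\}$ as a symplectic submanifold. The level $c$ of $\hat U$ is a circle bundle $P\to M_c$.
- For $t<c$, one obtains $M_t$ from $\hat M_t$ by removing $\{|\zeta|^2<c-t\}$ and collapsing the Hopf circles on the boundary. This is the symplectic blow-up of size $c-t$ along $F$. When $r=1$ it preserves the manifold and $c_1$, and $[\omega_t]=[\hat\omega_t]-(c-t)[F]$.

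Letting $t\downarrow0$ in (2) gives $[\omega_0]=c_1(M_0)$. By (A), $M_0$ is diffeomorphic to a del Pezzo surface. **Let $d$ be its degree.** All $M_t$ with $|t|<1$ are diffeomorphic to $M_0$.

If $\max H=1$, then (1) shows that the family $(M_t,\omega_t)$ extends smoothly to the maximum $M_1$.

If $\max H>1$, then for $1\le t<\max H$ the space $M_t$ is diffeomorphic to the projectivized normal bundle of the maximum. It is simply connected, because $M_0$ is a blow-up of it. So the maximum is a point or a sphere, and $M_t$ is $\mathbb P^2$ or an $S^2$-bundle over $S^2$.

The same holds for negative $t$. Thus *every four-dimensional reduced space is diffeomorphic to a del Pezzo surface of degree at least $d$.*

### Moser's argument on a slab

**Lemma 2.** *Let $\omega,\omega'$ be cohomologous invariant symplectic forms, with the same moment map $H$, on a connected slab containing a fixed point. Let $K\subset I$ be compact. Suppose that the forms agree at the fixed points of $H^{-1}(K)$, and that at its other points the segment joining their reduced forms is nondegenerate. Then the two structures are isomorphic over a neighbourhood of $K$.*

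*Proof.* The forms $\omega^s=(1-s)\omega+s\omega'$ satisfy $\iota_\xi\omega^s=-dH$. At a non-fixed point, such a form is nondegenerate exactly when the induced form on $\ker dH/\mathbb R\xi$ is. So all $\omega^s$ are nondegenerate over $K$, and by properness over a neighbourhood of $K$.

Write $\omega'-\omega=d\gamma$ with $\gamma$ invariant. The function $\gamma(\xi)$ is constant by Cartan's formula, and it vanishes at a fixed point. Hence the invariant vector fields defined by $\iota_{v_s}\omega^s=-\gamma$ are tangent to the compact levels of $H$. Their flow gives the isomorphism. ∎

## 4. The degree and the fixed surface

**Proposition 3.**

(a) *If $d\le4$, then $M$ is isomorphic to $(M_0,\omega_0)\times S^2$, with the circle rotating the sphere.*

(b) *If $Z\neq\emptyset$, then $d\ge6$. The area of $Z$ is at most $12$ if $M_0\cong\mathbb P^2$, at most $8$ if $M_0\cong\mathbb P^1\times\mathbb P^1$, and less than $d$ otherwise.*

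*Proof.* Put $\ell(t)=c_1(M_t)\cdot[\omega_t]$. By §3, $\ell$ is continuous and is affine between critical values. Its slope drops by $c_1(M_0)\cdot[Z]=\operatorname{area}(Z)$ at $0$. Since $\ell(0)=d$,
$$\boxed{\ \ell(1)+\ell(-1)+\operatorname{area}(Z)=2d.\ } \tag{4}$$
We bound $\ell(1)$ from below. The same bounds apply to $\ell(-1)$.

Suppose that $\max H>1$. By (2), the restriction of $\ell$ to $[1,\max H)$ extends to an affine function whose value at $0$ is $c_1(M_1)^2$.

- If the maximum is a point, this function is $9$ at $0$ and $0$ at $3$. So $\ell(1)=6$.
- If the maximum is a sphere, its area $a$ is a positive integer. The function is $8$ at $0$ and $2a$ at $2$, since $[\omega_t]$ tends to $a$ times the fibre class. So $\ell(1)=4+a\ge5$.

Suppose that $\max H=1$. The class $D=[\omega_1]$ is integral, being the restriction of $c_1(M)$. By (A) it is ample on a del Pezzo surface diffeomorphic to $M_0$.

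- The number $\ell(1)=c_1\cdot D$ is at least $3$ on $\mathbb P^2$ and at least $4$ on $\mathbb P^1\times\mathbb P^1$. It is at least $5$ on the one-point blow-up of $\mathbb P^2$, where $c_1$ is three fibres plus twice the exceptional curve.
- If $d\le7$, the ample class $c_1$ is a combination of all the $(-1)$-curves $E$ with positive coefficients. Since $D\cdot E\ge1=c_1\cdot E$, we get $\ell(1)\ge d$, with equality only if $D=c_1$.

Now (4) gives the bounds $12$ and $8$ in (b). For every other $M_0$ we have $\ell(\pm1)\ge\min(d,5)$, so
$$\operatorname{area}(Z)\le\max(0,2d-10)<d.$$
This proves (b).

If $d\le4$, then (4) forces $Z=\emptyset$ and $\ell(\pm1)=d$. Hence $H(M)=[-1,1]$ and $e=0$. The regular levels are therefore trivial circle bundles.

Join the charts (1) at the two extrema by the flow of an invariant vector field $v$ with $dH(v)=1$ that is radial in both charts. This identifies $M$ equivariantly with $M_0\times S^2$, with $H$ the height function. The forms $\omega_t$, $-1\le t\le1$, are a smooth cohomologous family. By Moser's theorem, a diffeomorphism $(b,z)\mapsto(\psi_{H(z)}(b),z)$ makes them all equal to $\omega_0$.

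Now $\omega$ and the product form have the same moment map and the same reduced forms. They agree at the fixed points, because the weight spaces are orthogonal and the form on the normal plane is determined by the Hessian of $H$. They are cohomologous, because they agree on $M_0\times\{\text{pole}\}$ and both give the sphere area $2$. Lemma 2 proves (a). ∎

**Lemma 4.** *Suppose that $Z\ne\emptyset$, and fix a del Pezzo complex structure $J_1$ on $S=M_0$ compatible with $\omega_0$. Every closed symplectic surface $Z'\subset S$ homologous to $Z$, connected or not, is Hamiltonian isotopic to a smooth complex curve, and also to $Z$.*

*Proof.* Homologous complex curves in $S$ lie in one linear system, and its smooth members form a connected set. So the second assertion follows from the first, applied to both $Z'$ and $Z$.

*Positive genus.* Suppose that a component $C$ of $Z'$ has positive genus. Adjunction gives $C^2\ge c_1\cdot C>0$, and the Hodge index inequality gives $(c_1\cdot C)^2\ge d\cdot C^2$. Hence $\operatorname{area}(C)=c_1\cdot C\ge d$.

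By Proposition 3(b), either $C$ has degree $3$ or $4$ in $\mathbb P^2$, or it has area $8$, and hence bidegree $(2,2)$, in $\mathbb P^1\times\mathbb P^1$. Any other component would meet $C$ in the first case and violate the area bound in the second. So $Z'=C$, and (C) applies.

*Spheres.* Otherwise $Z'$ is a disjoint union of spheres $C_i$, with $k_i=c_1\cdot C_i\ge1$ and $C_i^2=k_i-2$. We use Gromov's continuity argument, with the standard transversality and compactness theorems [MS].

First, every simple $J_1$-sphere $u$ is regular. Indeed, $S$ is toric because $d\ge6$. Either $u$ lies in the toric boundary, and is then embedded with square at least $-1$, or the torus vector fields generate $u^*TS$ at a generic point. In both cases $H^1(u^*TS)=0$.

Choose a compatible almost complex structure $J_0$ making $Z'$ holomorphic. Join it to $J_1$ by a path of compatible structures $J_s$ that is generic for $0<s<1$.

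Every nonconstant holomorphic sphere has positive Chern number. So a stable genus-zero map of class $[C_i]$, other than a simple sphere, has as its image a union of distinct simple spheres whose Chern numbers $n_j$ satisfy $\sum(n_j-1)\le k_i-2$. A regular simple sphere of Chern number $n$ moves with $2(n-1)$ real parameters. Therefore the condition that $k_i-1$ points lie on such a union has codimension at least two, both in $(0,1)\times S^{k_i-1}$ and in $\{1\}\times S^{k_i-1}$. The condition that two points lie on one sphere of Chern number $2$ also has codimension at least two.

For each $i$, choose $k_i-1$ points moving smoothly with $s$ and starting on $C_i$. We can arrange that all the points remain distinct and avoid these conditions for $s>0$.

By positivity of intersections, at most one embedded $J_s$-sphere of class $[C_i]$ passes through the chosen $k_i-1$ points. Such a sphere persists as $s$ varies, by automatic transversality [HLS], because its normal bundle twisted down by the points has degree $-1$. A limit of such spheres at any $s>0$ is simple by the choice of points, and is embedded by adjunction. Thus $C_i$ extends to an isotopy $C_i(s)$, $0\le s\le1$.

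For $i\neq j$ we have $C_i\cdot C_j=0$, so $C_i(s)$ and $C_j(s)$ are disjoint or equal. Equality would force $k_i=k_j=2$, and is then excluded by the choice of points. So $\bigcup C_i(s)$ is a symplectic isotopy from $Z'$ to a smooth complex curve. ∎

**From now until §7 we assume that $d\ge5$.**

## 5. Complex structures on free slabs

Call a complex structure on a slab *good* if it is invariant, integrable and compatible with $\omega$, and its Kähler quotients at regular levels are del Pezzo surfaces.

Let $U=H^{-1}(I)\subset M$ be a free slab and $S$ a del Pezzo surface. A *Kähler projection* is a smooth invariant map $p:U\to S$ such that each induced map $p_t:M_t\to S$ is a diffeomorphism and each form $\sigma_t=(p_t)_*\omega_t$ is Kähler.

A good structure $J$ gives a holomorphic Kähler projection: follow the holomorphic vector field $J\xi=-\nabla H$ to a fixed level and divide by the circle. The next lemma is the converse.

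**Lemma 5.** *Every Kähler projection $p$ is holomorphic for some good structure. If such structures are already given near the two ends of $I$, it can be chosen to agree with them on smaller neighbourhoods of the ends.*

*Proof.* The map $(H,p):U\to I\times S$ is a circle bundle. Write $t=H$ and suppress pull-backs. The form $\omega-\sigma_t$ vanishes on the levels, so
$$\omega=\sigma_t+dt\wedge\theta$$
for an invariant one-form $\theta$. The moment map equation gives $\theta(\xi)=1$. The equations $d\omega=0$ and $d(d\theta)=0$ give
$$d\theta=\dot\sigma_t+dt\wedge\beta_t,\qquad d_S\beta_t=\ddot\sigma_t,$$
where the $\beta_t$ are real one-forms on $S$ and dots denote $t$-derivatives. Since $\ddot\sigma_t$ has type $(1,1)$, we have $\bar\partial\beta_t^{0,1}=0$.

A compatible almost complex structure making $p$ holomorphic preserves $\ker dp$ and its symplectic complement $\ker dt\cap\ker\theta$. On the latter it is determined by $p$. So the invariant structures of this kind correspond bijectively to functions
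$$\lambda:I\times S\to\mathbb C,\qquad \operatorname{Re}\lambda>0.$$
The $(1,0)$-forms are spanned by those of $S$ and by $\eta=\lambda\,dt+i\theta$.

We compute
$$d\eta=(d_S\lambda-i\beta_t)\wedge dt+i\dot\sigma_t .$$
The structure is integrable exactly when $d\eta$ has no $(0,2)$-part, that is, when
$$\bar\partial_S\lambda=i\beta_t^{0,1}. \tag{5}$$

Since $H^{0,1}(S)=0$, Hodge theory gives a solution depending smoothly on $t$. Adding a large real function of $t$ makes $\operatorname{Re}\lambda>0$. Both (5) and this inequality are preserved when solutions are combined by a partition of unity in $t$. This gives the last assertion. ∎

**Straightening.** Let $q_t:M_t\to S$ be a smooth family of diffeomorphisms such that the forms $\tau_t=(q_t)_*\omega_t$ tame the complex structure of $S$. Let $\sigma_t$ be a smooth family of Kähler forms with $[\sigma_t]=[\tau_t]$.

The segment from $\tau_t$ to $\sigma_t$ consists of taming forms. Moser's argument, with primitives chosen by Hodge theory, therefore gives a smooth family of diffeomorphisms $\psi_t$ with $(\psi_t)_*\tau_t=\sigma_t$. Then $p_t=\psi_tq_t$ is a Kähler projection, and $p_t=q_t$ whenever $\tau_t=\sigma_t$.

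**Proposition 6.**

(a) *Every regular level of $M$ lies in a slab with a good structure.*

(b) *Let $J^0,J^1$ be good structures on a free slab $H^{-1}(I)\subset M$. There is a good structure on it that equals $J^0$ near the lower end of $I$ and $J^1$ near the upper end.*

*Proof.* (a) Let $t_0$ be the level. By (A), $S=M_{t_0}$ has a compatible del Pezzo structure. Extend its identity map to a smooth family of diffeomorphisms $q_t:M_t\to S$. For $t$ near $t_0$, the form $\tau_t$ is taming. Its harmonic part $\sigma_t$, for the Kähler metric $\omega_{t_0}$, has type $(1,1)$ and is close to $\omega_{t_0}$, so it is Kähler. Straighten and apply Lemma 5.

(b) Let $p^j:U\to S^j$ be the Kähler projections of $J^j$, with forms $\sigma^j_t$, and fix $t_0\in I$. Both maps $p^j_{t_0}$ pull the first Chern class back to $c_1(M_{t_0})$. By Lemma 1 we may identify $S^0$ and $S^1$ with one surface $S$ so that these maps agree on cohomology. Then $[\sigma^0_t]=[\sigma^1_t]$ for all $t$.

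There is a smooth path of diffeomorphisms $q^s:M_{t_0}\to S$ from $p^0_{t_0}$ to $p^1_{t_0}$, each of which pushes $\omega_{t_0}$ to a Kähler form. To obtain it, first compose $p^0_{t_0}$ with the Moser isotopy of the segment from $\sigma^0_{t_0}$ to $\sigma^1_{t_0}$. The resulting map differs from $p^1_{t_0}$ by a homologically trivial symplectomorphism, so (B) completes the path.

Extend this path to a smooth family of diffeomorphisms $q^s_t:M_t\to S$ with $q^0_t=p^0_t$ and $q^1_t=p^1_t$. For example, identify each $M_t$ with $S$ by $p^0_t$ and put
$$q^s_t=q^s\circ(p^1_{t_0})^{-1}\circ p^1_{t_0+s(t-t_0)}.$$
By compactness there is an $\varepsilon>0$ such that $(q_t^s)_*\omega_t$ is taming for all $s\in[0,1]$ and $|t-t_0|\le\varepsilon$.

Choose a smooth $\chi:I\to[0,1]$ equal to $0$ for $t\le t_0-\varepsilon$ and to $1$ for $t\ge t_0+\varepsilon$. Straighten the family $q_t^{\chi(t)}$ using the Kähler forms $(1-\chi(t))\sigma^0_t+\chi(t)\sigma^1_t$. The resulting Kähler projection equals $p^0$ below $t_0-\varepsilon$ and $p^1$ above $t_0+\varepsilon$. Apply Lemma 5. ∎

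## 6. Complex structures near critical levels

We need the local uniqueness theorem of Guillemin and Sternberg [GS, §13], and we include a proof. The notation is that of §3.

**Lemma 7.** *Let $U,U'$ be connected six-dimensional semifree slabs, each with a single critical value $c$, which is a wall with $\operatorname{rk}N^+=1$. Suppose that a symplectomorphism $f:M_c\to M'_c$ satisfies $f(F)=F'$ and $f^*P'\cong P$. Then $U$ and $U'$ are isomorphic over a neighbourhood of $c$.*

*Proof.* *Step 1: make the map linear near $F$.* Along $F$, the derivative of $f$ maps the symplectic normal bundle $\nu$ to $\nu'$. Take its polar decomposition. The positive factor is the derivative along $F$ of the time-one flow of a Hamiltonian that is fibrewise quadratic near $F$. After composing $f$ with the inverse of this flow, we may assume that the normal derivative is a unitary map $A:\nu\to\nu'$.

Now $f$ and $\zeta\mapsto A\zeta$ agree to first order along $F$. Interpolating between them in a thin tube gives a diffeomorphism $g$ that equals $A$ near $F$ and is arbitrarily $C^1$-close to $f$. We choose it so that the segment joining the cohomologous forms $\omega_c$ and $g^*\omega'_c$ is nondegenerate.

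*Step 2: lift it.* Lift $g$ to a bundle map $P\to P'$. Over $F$ this is a unitary map $A^+:N^+\to N'^+$. Near $F$ the lift differs from $(u,\zeta)\mapsto(A^+u,A\zeta)$ by a circle-valued function that is trivial on $F$. Cutting off its logarithm, we make the two maps agree for small $|\zeta|$.

Choose equivariant trivializations $\hat U\cong P\times I$ and $\hat U'\cong P'\times I$ over $I$ that agree with the coordinates $(u,\zeta,t)$ for small $|\zeta|$. We get an equivariant diffeomorphism $\hat\Phi:\hat U\to\hat U'$ preserving $t$. For small $|\zeta|$ it reads, in the original coordinates,
$$(y,x)\mapsto(A^+y,A^-x),\qquad\text{where } A=A^-\otimes A^+.$$
This formula is smooth across $y=0$. So after shrinking $I$, the map $\hat\Phi$ induces an equivariant diffeomorphism $\Phi:U\to U'$ preserving the moment map.

*Step 3: correct it.* The forms $\omega$ and $\Phi^*\omega'$ agree at the points of $F$. Their reduced forms at level $c$ are $\omega_c$ and $g^*\omega'_c$. To apply Lemma 2 with $K=\{c\}$, it remains to show that their difference is exact.

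The corresponding difference on $\hat U$ descends to an exact form on $\hat U/S^1\cong M_c\times I$. Let $\gamma$ be a primitive there. By (3), for small $|\zeta|$ the difference also equals $d\gamma_0$, where
$$\gamma_0=(t-c+|\zeta|^2)\,a^++|\zeta|^2a^-=|y|^2a^++|x|^2a^- .$$
Here $a^\pm$ are the one-forms on $F$ given by the differences of the connections. They are zero when $F$ is finite.

On this tube, $\gamma-\gamma_0$ is the sum of a closed form pulled back from $F$ and an exact form $dh$. Cut off $h$ and subtract its differential from $\gamma$. The new primitive equals $\gamma_0$ plus a form pulled back from $F$ on a smaller tube. After shrinking $I$ again, it is therefore smooth on $U$ as well. ∎

**Proposition 8.** *Every critical level of $M$ lies in a slab with a good structure.*

*Proof.* **Extrema.** Let $F$ be an extremum, with normal bundle $N$. It is a point, a sphere, or a four-manifold to which (A) applies. Give it a compatible complex structure, del Pezzo in the last case. Give $N$ a holomorphic structure. If $F$ is a sphere, choose $N=\mathcal O(a)\oplus\mathcal O(b)$ with $|a-b|\le1$.

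With the Chern connection, the form (1) is Kähler near the zero section. The quotients are $\mathbb P(N)$, which is del Pezzo in each case.

**Walls.** We may assume that $c\in\{0,1\}$. Give $S=M_c$ a compatible del Pezzo structure such that $F$ is a complex submanifold and the blow-up $\mathrm{Bl}_FS$ is del Pezzo. For $c=0$ this is possible by Lemma 4, and $\mathrm{Bl}_FS=S$. For $c=1$, use (A) and move the finite set $F$ into general position by a Hamiltonian diffeomorphism. The blow-up then has degree $d>0$ and is del Pezzo.

There is a holomorphic bundle $V\to S$ of rank $r$ with a section $w$ that vanishes transversally, exactly along $F$. For $r=1$ take $V=\mathcal O(F)$. For $r=2$, since $H^2(S,\mathcal O)=0$, Serre's construction gives a locally free extension $0\to\mathcal O\to V\to\mathcal I_F\to0$ [HL, Theorem 5.1.1].

*The model.* Let $L$ be a holomorphic Hermitian line bundle whose unit circle bundle is isomorphic to $P$. Give $V$ a Hermitian metric, put $W=V\otimes L^{-1}$, and define
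$$X=\{(y,x)\in L\oplus W:\ x\otimes y=w\}.$$
This is a smooth complex threefold, because $w$ vanishes transversally. The circle acts on it with weights $+1$ on $L$ and $-1$ on $W$. The action is semifree, and its fixed set $F'$ is the copy of $F$ in the zero section, with $N'^+=L|_F$ and $N'^-=W|_F$.

The form
$$\omega'=\omega_c+d\alpha_L+d\alpha_W$$
is Kähler near the zero section of $L\oplus W$, with moment map $H'=c+|y|^2-|x|^2$. On $X$ we have
$$(|x|^2+|y|^2)^2=(H'-c)^2+4|w|^2 .$$
So $H'$ is proper on $X$. After multiplying $w$ by a small constant, a thin slab $U'\subset X$ around level $c$ lies in the region where $\omega'$ is Kähler.

*Its quotients.* For $t>c$ we have $y\ne0$ and $x=w/y$. The level is therefore a circle bundle in $L$, and projection to $S$ induces a biholomorphism $\pi_t:M'_t\to S$.

For $t<c$ we have $x\ne0$, and $(y,x)\mapsto[x]$ identifies $M'_t$ with
$$\{(b,\Lambda)\in\mathbb P(V):\ w(b)\in\Lambda\}=\mathrm{Bl}_FS .$$
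Thus the complex structure of $U'$ is good.

*Comparison with $M$.* At level $c$, projection gives a homeomorphism $\pi_c:(M'_c,F')\to(S,F)$, which is the limit of the maps $\pi_t$ as $t\downarrow c$.

For $t>c$, the map $\pi_t$ preserves the orientation, $c_1$ and the circle bundle. On such a level, $\alpha_L+\alpha_W-(t-c)\theta_L$ descends to the quotient, where $\theta_L$ is the connection form of $L$. Hence
$$[\omega'_t]=\pi_t^*\big([\omega_c]+(t-c)[d\theta_L]\big).$$
Let $t\downarrow c$. We find that $\pi_c^*$ is an isometry of second cohomology matching the first Chern classes, the symplectic classes, and the Euler classes of $P$ and $P'$.

By (A), $M'_c$ has a compatible del Pezzo structure. By Lemma 1, $(\pi_c^*)^{-1}$ is induced by a biholomorphism $M_c\to M'_c$. Moser's argument for cohomologous Kähler forms deforms this to a symplectomorphism $f$. In particular $f^*P'\cong P$.

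If $c=1$, then $F$ and $f^{-1}(F')$ are finite sets of the same size, so they are Hamiltonian isotopic. If $c=0$, they are homologous symplectic surfaces, so they are Hamiltonian isotopic by Lemma 4. In either case we may arrange that $f(F)=F'$.

Lemma 7 now transports the good structure of $U'$ to a slab of $M$ around level $c$. ∎

## 7. Proof of the theorem

If $d\le4$, then $M$ is isomorphic to $M_0\times S^2$ by Proposition 3(a). By (A), it has an invariant compatible product complex structure.

Suppose that $d\ge5$. By Propositions 6(a) and 8, the compact interval $H(M)$ is covered by finitely many open intervals whose slabs carry good structures. Take a minimal such cover and order it from left to right. Each overlap of consecutive intervals contains an interval of regular values. Patch there by Proposition 6(b), keeping the earlier structure below and the later one above. After finitely many steps we have a good structure on all of $M$. ∎

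## References

[AM] M. Abreu, D. McDuff, *Topology of symplectomorphism groups of rational ruled surfaces*, J. Amer. Math. Soc. 13 (2000).

[At] M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982).

[Cho] Y. Cho, *Classification of six dimensional monotone symplectic manifolds admitting semifree circle actions*, arXiv:1912.13172. Also in three parts in Internat. J. Math.: arXiv:1812.09892, 1904.10962, 1905.07292.

[Do] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge Univ. Press, 2012.

[Ev] J. D. Evans, *Symplectic mapping class groups of some Stein and rational surfaces*, J. Symplectic Geom. 9 (2011).

[Go] E. González, *Classifying semi-free Hamiltonian $S^1$-manifolds*, Int. Math. Res. Not. (2011); arXiv:math/0502364.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[GS] V. Guillemin, S. Sternberg, *Birational equivalence in the symplectic category*, Invent. Math. 97 (1989).

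[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

[HLS] H. Hofer, V. Lizan, J.-C. Sikorav, *On genericity for holomorphic curves in four-dimensional almost-complex manifolds*, J. Geom. Anal. 7 (1997).

[KW1] L. Kessler, N. Wardenski, *On isomorphisms of semi-free Hamiltonian $S^1$-manifolds and fixed point data*, arXiv:2505.14000.

[KW2] L. Kessler, N. Wardenski, *On the equivariant cohomological rigidity of semi-free Hamiltonian circle actions*, arXiv:2509.04890.

[Le] C. LeBrun, *Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$*, J. Differential Geom. 34 (1991).

[LL] T.-J. Li, A.-K. Liu, *Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$*, J. Differential Geom. 58 (2001).

[LLW] J. Li, T.-J. Li, W. Wu, *The symplectic mapping class group of $\mathbb{CP}^2\#n\overline{\mathbb{CP}^2}$ with $n\le4$*, Michigan Math. J. 64 (2015).

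[LP] F. Lalonde, M. Pinsonnault, *The topology of the space of symplectic balls in rational 4-manifolds*, Duke Math. J. 122 (2004).

[Mc1] D. McDuff, *From symplectic deformation to isotopy*, in: Topics in Symplectic 4-Manifolds, International Press, 1998.

[Mc2] D. McDuff, *Some 6-dimensional Hamiltonian $S^1$-manifolds*, J. Topol. 2 (2009).

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[OO] H. Ohta, K. Ono, *Notes on symplectic 4-manifolds with $b_2^+=1$, II*, Internat. J. Math. 7 (1996).

[PP] H. Pedersen, Y. S. Poon, *Hamiltonian constructions of Kähler–Einstein metrics and Kähler metrics of constant scalar curvature*, Comm. Math. Phys. 136 (1991).

[Sa] D. Salamon, *Uniqueness of symplectic structures*, Acta Math. Vietnam. 38 (2013); arXiv:1211.2940.

[Sh] V. Shevchishin, *Pseudoholomorphic curves and the symplectic isotopy problem*, arXiv:math/0010262.

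[Si] J.-C. Sikorav, *The gluing construction for normally generic $J$-holomorphic curves*, arXiv:math/0102004.

[ST] B. Siebert, G. Tian, *On the holomorphicity of genus two Lefschetz fibrations*, Ann. of Math. 161 (2005); arXiv:math/0305343.
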